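\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\LK}{\mathcal{K}_{3,1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Roll}{Roll}
\DeclareMathOperator{\pr}{pr}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pairings of 1-cocycles with the canonical loops]
{A short proof that pairings of combinatorial 1-cocycles with the canonical loops are of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

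\begin{document}

\begin{abstract}
B.~Zhang proved that a 1-cocycle on the space of long knots given by Gauss diagrams with a triangle yields finite type invariants when it is evaluated on the rotation, rolling and bracket loops.
We give a simpler proof, with the same bounds on the orders, in which no loop is decomposed into Reidemeister moves.
Each term of a formula of order $n$ sees only $n-1$ points of the plane, so it misses one of any $n$ crossing changes whose projections are disjoint.
All crossing changes stay disjoint along the rotation loop, and at each moment all but one are disjoint along the other two loops.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A knot invariant is a 0-cocycle on a space of knots.
One degree higher, a 1-cocycle assigns a value to every loop of knots.
In the space $\LK$ of long knots there are loops attached to every knot in a natural way, so a 1-cocycle gives back knot invariants.
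This note is about the nature of those invariants.

We consider three loops.
The rotation loop $\Rot(f)$ turns $f$ once about its axis \cite{Gramain77}.
The rolling loop $\Roll_m(f)$ lets the point at infinity run once along $f$, following the framing with framing number $m$ \cite{Fox66,Hatcher02}.
The bracket loop $[f,g]_0$ pushes a small copy of $f$ through $g$ and then a small copy of $g$ through $f$, following the zero framings \cite{Budney07}.

The first pairings to be computed were all of finite type.
Sakai \cite{Sakai11} and Kanou and Sakai \cite{KanouSakai23} treated a 1-cocycle given by configuration space integrals, and Mortier \cite{Mortier15a,Mortier15b} treated his combinatorial 1-cocycle $\alpha_3^1$.
Combinatorial 1-cocycles, which go back to Fiedler (see \cite{Fiedler19}), are weighted counts of the Reidemeister moves in a loop.
We use the following class of them, recalled in Section~\ref{sec:cocycles}.

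\begin{definition}[\cite{Zhang26}]
A 1-cocycle has \textbf{combinatorial order at most $n$} if it counts R3 moves with a weight that is a linear combination of Gauss diagrams with a triangle, each having at most $n-2$ arrows outside the triangle.
\end{definition}

Our purpose is to give a short proof of the following theorem of Zhang.

\begin{maintheorem}[{\cite[Theorem 1]{Zhang26}}]\label{thm:main}
Let $n\ge2$, and let $\phi$ be a 1-cocycle on $\LK$ of combinatorial order at most $n$ with coefficients in a field $\K$.
\begin{enumerate}[label=(\roman*)]
\item The invariant $\phi([f,g]_0)$ of the pair $(f,g)$ has total Vassiliev order at most $n$.
If $\{v_{i,a}\}_a$ is a basis of the Vassiliev invariants of order $i$ over $\K$, modulo those of lower order, then there are constants $c_{i,a,j,b}\in\K$ with
\[
\phi([f,g]_0)=\sum_{i+j\le n}\sum_{a,b}c_{i,a,j,b}\,v_{i,a}(f)\,v_{j,b}(g).
\]
\item The invariant $\phi(\Rot(f))$ has Vassiliev order at most $n-1$.
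\item The invariant $\phi(\Roll_0(f))$ has Vassiliev order at most $n$, and for every $m\in\mathbb Z$,
\[
\phi(\Roll_m(f))=\phi(\Roll_0(f))-m\,\phi(\Rot(f)).
\]
\end{enumerate}
\end{maintheorem}

The proof in \cite{Zhang26} first realises the loops as explicit sequences of Reidemeister moves.
Its algorithm sorts the Seifert circles into layers and uses sixteen types of push moves, with auxiliary curls for the rolling loop.
It then traces the crossings created by the algorithm, runs a cancellation argument for each loop, and finally corrects the framing of the rolling loop.

Here we work directly with the geometric definitions of the loops and never determine which moves occur.
There is a single cancellation, Lemma~\ref{lem:key}, which holds for arbitrary loops.
A triple point and $n-2$ crossings are $n-1$ points of the plane, so they cannot meet $n$ disjoint regions.
It remains to see that the regions where crossings are changed stay apart.
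Under rotation all of them do.
In the other two loops something travels along the knot, either the point at infinity or a small bead, and it is near at most one of these regions at a time.
This accounts for the bounds $n-1$ and $n$.

Several ingredients come from earlier work.
Cancelling the terms that do not see some crossing is the classical reason why the Gauss diagram formulae of Polyak and Viro \cite{PolyakViro94} are of finite type, and it is also the principle behind Zhang's proof.
Almost planar knots and very small beads are used in the computations of \cite{Sakai11}, and almost planar knots again in \cite{KanouSakai23}.
Adjusting the writhe by curls is a standard device.
Versions of (ii) and (iii) for Reidemeister-far formulae appear in \cite[Theorem~4.2]{Mortier15a}, and \cite{Mortier26} evaluates further 1-cocycles on the rotation loop by means of a Kontsevich integral.
What we add is the criterion of Lemma~\ref{lem:key}, which is checked at each moment separately and makes the algorithm unnecessary.
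No result of \cite{Zhang26} is used.
We do not revisit its other theorems, which concern the particular cocycles $\beta_1,\beta_2,\beta_3$ and spaces of closed knots.

\subsection{Plan of the paper}
Section~\ref{sec:loops} recalls the three loops.
Section~\ref{sec:cocycles} recalls the 1-cocycles and proves the cancellation lemma.
Section~\ref{sec:pairing} applies it to each loop and proves Theorem~\ref{thm:main}.

\section{The space of long knots}\label{sec:loops}

The space $\LK$ consists of the smooth embeddings $f\colon\R\to\R^3$ with $f(s)=(s,0,0)$ for $|s|\ge1$.
In a compact family we allow $1$ to be replaced by a larger constant $L$, since the rescaling $f\mapsto L^{-1}f(L\,\cdot)$ leads back to $\LK$ and only shrinks the diagrams.
A \textbf{loop} is a smooth map $\gamma\colon\R/\mathbb Z\times\R\to\R^3$ such that every $\gamma(t,\cdot)$ is a long knot.

Diagrams are taken with respect to $\pr(x,y,z)=(x,y)$.
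We write $f=(c,h)$, where $c=\pr\circ f$ and $h$ is the height.
If $f$ has a regular diagram, the horizontal unit normal $\nu$ of $c$ is the \textbf{blackboard framing}.
Its framing number is the writhe.

An isotopy of framed knots carries each of the loops below along with it.
Hence their free homotopy classes depend only on the knot types and the framing numbers.

\subsection{Rotation loop}
Let $R_\theta$ be the right-handed rotation by $\theta$ about the $x$-axis.
The loop $\Rot(f)$ is $t\mapsto R_{2\pi t}\circ f$.

\subsection{Rolling loop}\label{subsec:roll}
Identify $\R\cup\{\infty\}$ and $\R^3\cup\{\infty\}$ with the round spheres $S^1$ and $S^3$ by stereographic projection.
A long knot $f$ with a framing $N$ becomes a framed closed knot.
Let $r_t$ be the positive rotation of $S^1$ by $2\pi t$, and put $u_t=r_t(\infty)$.
Let $M_t\in SO(4)$ carry the point, the unit tangent and the framing vector of $f$ at $u_t$ to those at $u_0=\infty$.
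The closed knots
\[
M_t\circ f\circ r_t
\]
pass through $\infty$ tangent to the $x$-axis.
We make them long knots by straightening them on a short closed arc $E\subset S^1$ centred at $\infty$.
Namely, in the chart $w\mapsto w/|w|^2$ we use a cut-off function to replace the curve near $\infty$ by its tangent line, and then reparametrize inside $E$ to get the standard speed.
Any sufficiently short $E$ will do.
Nothing changes outside $E$, the new curve on $E$ depends only on the old curve on $E$, and the operation commutes with $R_\theta$.
The resulting loop is $\Roll_m(f)$, where $m$ is the framing number of $N$.

The next fact is well known.

\begin{proposition}\label{prop:framing}
The loop $\Roll_m(f)$ is homotopic to $\Roll_0(f)*\Rot(f)^{-m}$.
\end{proposition}

\begin{proof}
Turn a zero framing by an angle $\theta(t)$ at $u_t$, where $\theta$ runs from $0$ to $2\pi m$.
This gives an $m$-framing and replaces $M_t$ by $R_{-\theta(t)}M_t$.
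So $\Roll_m(f)$ is the image of a curve of class $(1,-m)$ under the map of the torus $(t,\alpha)\mapsto R_{2\pi\alpha}\circ\Roll_0(f)(t)$.
\end{proof}

\subsection{Push arc and bracket loop}\label{subsec:bracket}
Let $f$ and $g=(c,h)$ have diagrams of writhe zero, and let both map $[-1,1]$ into the slab $|x|\le1$.
The copy of $f$ of size $\lambda$ at position $a$ is
\[
f^{a,\lambda}(s)=(a,0,0)+\lambda f\bigl((s-a)/\lambda\bigr).
\]
Its knotted part, the \textbf{bead}, is parametrized by $[a-\lambda,a+\lambda]$ and lies in the slab $|x-a|\le\lambda$.
The map
\[
G(x,y,z)=\bigl(c(x)+y\,\nu(x),\ h(x)+z\bigr)
\]
embeds a thin tube about the $x$-axis as the blackboard-framed tube about $g$, and it is the identity for $|x|\ge1$.
For small $\lambda$, the \textbf{push arc} of $f$ through $g$ is
\[
a\longmapsto G\circ f^{a,\lambda},\qquad -2\le a\le2 .
\]
It runs from $f^{-2,\lambda}\#g$ to $g\#f^{2,\lambda}$.
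From there we \textbf{slide} to $g^{-2,\lambda}\#f$ by changing the positions and sizes of the two summands linearly, which keeps their slabs disjoint.
Repeating both steps with $f$ and $g$ exchanged closes up the loop $[f,g]_0$.
We slow down at the junctions to make it smooth.

\section{Combinatorial 1-cocycles}\label{sec:cocycles}

\subsection{Generic loops}
A loop is \textbf{generic} if its diagram is regular except at finitely many times, at each of which a single Reidemeister move takes place.
We use general position in its usual form, which is the transversality argument behind Reidemeister's theorem (see \cite{Roseman04,Queffelec24}).
Given a loop $\gamma$ and a sufficiently large $L$, consider the small smooth maps $p\colon\R/\mathbb Z\times\R\to\R^3$ that vanish for $|s|\ge L$.
Then $\gamma+p$ is a loop homotopic to $\gamma$, and it is generic for a residual set of $p$.
In particular, one arbitrarily small $p$ makes finitely many given loops generic at once.

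\subsection{Gauss diagrams with a triangle}
From now on $\phi$ is a 1-cocycle of combinatorial order at most $n$.
It represents a class in $H^1(\LK;\K)$, so $\phi(\gamma)$ is defined for every loop and depends only on its free homotopy class.

Suppose that a generic loop $\gamma$ has an R3 move at time $t$.
A \textbf{configuration} at time $t$ is a set $C\subset\R$ consisting of the three parameters of the triple point and the two parameters of each of at most $n-2$ other crossings.
It determines a signed Gauss diagram with a triangle.
This diagram records the order of the points of $C$, the over/under information and sign of each crossing, and the type of the move.
Let $w(\gamma,t,C)$ be the coefficient of this diagram in the weight defining $\phi$, multiplied by the sign of the move.
(Unsigned diagrams, and triangles whose type is only partly specified, are first expanded as linear combinations.)
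By definition,
\begin{equation}\label{eq:phi}
\phi(\gamma)=\sum_{(t,C)}w(\gamma,t,C).
\end{equation}
We need only two properties of this finite sum, both immediate from its description.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The set $\pr\gamma(t,C)$ has at most $n-1$ points.
\item\label{P2} If another generic loop $\gamma'$ agrees with $\gamma$ near $\{t\}\times C$, then $C$ is a configuration of $\gamma'$ at time $t$, and $w(\gamma',t,C)=w(\gamma,t,C)$.
\end{enumerate}

\subsection{Cancellation}
Let $\gamma_\eps$ be loops indexed by $\eps\in\{\pm1\}^k$.
We call the change of the sign $\eps_i$ the $i$-th \textbf{switch}.
Let $Z_i$ be the closure of the set of points $(t,s)$ at which this switch changes $\gamma_\eps(t,s)$ for some $\eps$.
It is compact.
The \textbf{footprint} of the switch at time $t$ is the plane set
\[
P_i(t)=\bigl\{\pr\gamma_\eps(t,s)\ :\ (t,s)\in Z_i,\ \eps\in\{\pm1\}^k\bigr\}.
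\]

\begin{lemma}\label{lem:key}
Suppose that at every time $t$ some $n$ of the footprints $P_1(t),\dots,P_k(t)$ are pairwise disjoint.
Then
\[
\sum_{\eps}\eps_1\cdots\eps_k\,\phi(\gamma_\eps)=0 .
\]
\end{lemma}

\begin{proof}
Add the same small $p$ to all the $\gamma_\eps$ to make them generic.
This changes neither the values $\phi(\gamma_\eps)$ nor the sets $Z_i$.
Since the $Z_i$ and the circle of times are compact, the hypothesis still holds if $p$ is small enough.

Expand the sum by \eqref{eq:phi}.
Fix a time $t$, and a set $S$ of $n$ indices whose footprints at time $t$ are pairwise disjoint.
Let $C$ be a configuration of $\gamma_\eps$ at time $t$.
By \ref{P1}, the set $\pr\gamma_\eps(t,C)$ misses one of these footprints, so $\{t\}\times C$ misses $Z_i$ for some $i\in S$.
Take the least such $i$, which depends only on $t$ and $C$.
The $i$-th switch does not change the loop near $\{t\}\times C$.
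By \ref{P2} it preserves the configuration $C$ and its weight, while it reverses the sign $\eps_1\cdots\eps_k$.
Hence the terms at time $t$ cancel in pairs.
\end{proof}

The set $S$ may vary with $t$, and nothing is required of the switches outside $S$.

\section{Pairing with loops}\label{sec:pairing}

\subsection{Crossing changes}\label{subsec:cubes}
Choose $k$ crossings in a long knot diagram, and let $f_\eps$ be the knot in which the $i$-th of them has sign $\eps_i$.
An invariant $v$ has Vassiliev order at most $m$ if $\sum_\eps\eps_1\cdots\eps_k\,v(f_\eps)=0$ for all such families with $k>m$.
An invariant of pairs has total order at most $m$ if its alternating sum over $(f_\eps,g_\delta)$ vanishes whenever the two families have more than $m$ switches in all.

\begin{lemma}\label{lem:model}
Up to isotopy, $f_\eps=(c,h_\eps)$, where $c$ is independent of $\eps$ and maps $[-1,1]$ into $[-1,1]\times\R$.
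Moreover, there are compact intervals $J_i\subset(-1,1)$ and open discs $D_i\supset c(J_i)$ such that:
\begin{enumerate}[label=(\alph*)]
\item the $i$-th switch changes $h_\eps$ only on $J_i$;
\item the closures of the $D_i$ have pairwise disjoint projections to the $x$-axis;
\item every $f_\eps$ has writhe zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By a planar isotopy, put the knotted part of the diagram in the strip $|x|<1$ and give the chosen crossings distinct $x$-coordinates.
Let $D_i$ be a small disc about the $i$-th crossing.
Inside $D_i$, add a curl of sign $-\eps_i$ to one of the two strands.
Let $J_i$ parametrize a piece of this strand containing the crossing and the curl.
Both can be switched by changing the height on $J_i$ alone.
The writhe is now independent of $\eps$, and fixed curls elsewhere make it zero.
\end{proof}

We always use these representatives.
By (c), their blackboard framings are zero framings.

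\subsection{Pairing with the rotation loop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $k\ge n$ and $\gamma_\eps=\Rot(f_\eps)$.
The $i$-th switch acts only on $J_i$, and $R_\theta$ preserves the $x$-coordinate.
By (b), all $k$ footprints are pairwise disjoint at all times, so Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{Pairing with the bracket loop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $f_\eps$ and $g_\delta$ have $k$ and $l$ switches, with $k+l>n$, and consider the loops $[f_\eps,g_\delta]_0$.
We claim that at every time all but at most one of the $k+l$ footprints are pairwise disjoint.
During a slide they all are, because the summands are only translated and scaled within disjoint slabs.
By symmetry, it remains to consider the push arc of $f_\eps$ through $g_\delta$.

Let $c,\nu,J_j,D_j$ refer to $g_\delta$.
Then $\pr G(x,y,z)=\Psi(x,y)$, where $\Psi(x,y)=c(x)+y\,\nu(x)$ is independent of $\delta$ and is an immersion near the $x$-axis.
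The projection of the bead of $f_\eps^{a,\lambda}$ lies in a rectangle $B_a=[a-\lambda,a+\lambda]\times[-\rho\lambda,\rho\lambda]$, with $\rho$ a constant.
Take $\lambda$ so small that, for all $a\in[-2,2]$, the map $\Psi$ is injective on $B_a$ and $\Psi(B_a)$ meets at most one of the discs $D_j$.

The switches of $f_\eps$ act on parts of the bead with disjoint projections in $B_a$.
So their footprints are pairwise disjoint subsets of $\Psi(B_a)$.
If $D_j$ misses $\Psi(B_a)$, then $J_j$ misses $[a-\lambda,a+\lambda]$.
At this and all nearby times, the $j$-th switch of $g_\delta$ therefore acts only on $J_j$, where the knot coincides with $g_\delta$.
So its footprint lies in $D_j$.
This proves the claim.
By Lemma~\ref{lem:key}, the invariant $F(f,g)=\phi([f,g]_0)$ has total order at most $n$.

The expansion in a basis is linear algebra.
Let $A=A_0$ be the $\K$-vector space spanned by the knot types, and let $A_k$ be spanned by the alternating sums with $k$ switches.
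The invariants of order at most $m$ form the dual of $A/A_{m+1}$.
This space is finite-dimensional, because $A_k/A_{k+1}$ is spanned by the chord diagrams with $k$ chords \cite{BarNatan95}.
We have shown that $F(A_k,A_l)=0$ for $k+l>n$, so $F$ is a bilinear form on $A/A_{n+1}$.
Let $\{x_{i,a}\}$ be the basis of $A/A_{n+1}$ dual to $\{v_{i,a}\}_{i\le n}$.
Then
\[
F=\sum F(x_{i,a},x_{j,b})\,v_{i,a}\otimes v_{j,b}.
\]
All invariants of order less than $i$ vanish on $x_{i,a}$, so $x_{i,a}\in A_i/A_{n+1}$.
Hence the coefficients with $i+j>n$ are zero.
\end{proof}

\subsection{Pairing with the rolling loop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The formula for $\phi(\Roll_m(f))$ follows from Proposition~\ref{prop:framing}.
For the order, let $k>n$.
Flatten the knots to $f_\eps=(c,\eta h_\eps)$ with $\eta>0$ small, and roll them along the blackboard framing $\nu$, with rotations $M^\eps_t$.
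Let $T_i$ be the compact set of times at which $c(u_t)\notin D_i$.
Every time lies in all but at most one of the $T_i$.
By Lemma~\ref{lem:key}, it suffices to show that $P_i(t)\cap P_j(t)=\emptyset$ for $i\ne j$ and $t\in T_i\cap T_j$.

As $\eta\to0$, the $M^\eps_t$ converge uniformly to the rotations $M^0_t$ defined in the same way by the plane curve $c$ and its normal $\nu$.
The rotation $M^0_t$ preserves the great sphere $\R^2\cup\{\infty\}$ and sends $c(u_t)$ to $\infty$.
So for $t\in T_i\cap T_j$ it sends $c(J_i)$ and $c(J_j)$ to disjoint compact subsets of the plane.
By compactness, we can fix $\eta$ so small that the sets
\[
Q_i(t)=\bigcup_\eps\pr M^\eps_t f_\eps(J_i),\qquad t\in T_i,
\]
satisfy $Q_i(t)\cap Q_j(t)=\emptyset$ for all $i\ne j$ and $t\in T_i\cap T_j$.

For $t\in T_i$ we have $u_t\notin J_i$.
Choose the arc $E$ of Section~\ref{subsec:roll} so short that $r_t(E)$ misses $J_i$ for all $i$ and all $t\in T_i$.
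At such a time, and at all nearby times, the $i$-th switch changes neither $M^\eps_t$ nor the straightened part of the knot.
It therefore acts only on $r_t^{-1}(J_i)$, where the knot is $M^\eps_t\circ f_\eps\circ r_t$.
Thus $P_i(t)\subset Q_i(t)$ for $t\in T_i$, which completes the proof.
\end{proof}

\begin{remark}
The field is used only for the expansion in a basis.
The bounds on the orders hold with coefficients in any abelian group.
\end{remark}

\begin{remark}
When $f=g$, one push arc followed by one slide is already a loop, the half bracket loop $\frac12[f,f]_0$.
Put $g_\delta=f_\eps$ and $\delta=\eps$ in the proof of (i).
The $i$-th footprint then lies in the union of the two $i$-th footprints found there, so again all but at most one are pairwise disjoint.
Hence $\phi(\frac12[f,f]_0)$ has order at most $n$, even in characteristic $2$.
\end{remark}

\end{document}
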